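\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}

\title{Action of the Johnson filtration on $\SU(N)$-TQFT\\ and the AMU conjecture for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\SU(N)$ quantum representations of the mapping class group of a closed surface of genus $g\geq 2$. We prove that the conjecture of Andersen, Masbaum and Ueno holds, at all large levels, for every non-trivial element of the $m$-th Johnson subgroup when $m\geq 4(g-1)(N^2-1)+3$. For $\SU(2)$ and $\SO(3)$ at prime levels we prove it for the whole third Johnson subgroup, which answers a question of Detcherry. The main idea is to localize the unitary representation near the trivial flat connection. Our main theorem says that a non-trivial element of the $m$-th Johnson subgroup has two distinct eigenvalues at distance at most $r^{-m/2+\varepsilon}$ when the shifted level $r$ is large. For large $m$ this is too close for two roots of unity of the available degrees.
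\end{abstract}

\section{Introduction}

We fix a closed oriented surface $\Sigma$ of genus $g\geq2$ and an integer $N\geq 2$, and we set
$$d=(g-1)(N^2-1).$$
For $r>N$, the Witten--Reshetikhin--Turaev $\SU(N)$-TQFT at level $r-N$ gives a projective unitary representation $\rho_r$ of $\Mod(\Sigma)$ on a Hilbert space $\mathrm V_r$. The order of $\rho_r(\phi)$ always means its order in the projective group. The AMU conjecture \cite[Conjecture 2.4]{AMU} predicts that if $\phi$ is pseudo-Anosov, then $\rho_r(\phi)$ has infinite order for all but finitely many $r$.

Most of what is known concerns surfaces with marked points. The four-punctured sphere and the one-holed torus are treated in \cite{AMU,San12,San}, and homological criteria for punctured spheres are given in \cite{EJ,San}. These proofs let the root of unity converge to a value where the representation is no longer unitary, and find a homological representation in the limit. In \cite{San} it appears as a kernel space. In higher genus, examples with marked points come from point-pushing \cite{MS} and from the growth of Turaev--Viro invariants \cite{DK}.

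On a closed surface the dimension of $\mathrm V_r$ tends to infinity, so there is no limit matrix to work with. The closest earlier result is due to Detcherry \cite{Det}. He treats the derived subgroup of the Johnson kernel for $\SO(3)$, by an argument which requires $r$ to be prime. In this paper we give a method which applies to every large $r$ and every $N$.

\begin{definition}
Let $\Sigma^\circ$ be the complement of an open disc in $\Sigma$. Let $F=\pi_1(\Sigma^\circ)$, with base point on the boundary, and let $F=\Gamma_1F\supset\Gamma_2F\supset\cdots$ be its lower central series. We denote by $J_m(\Sigma^\circ)$ the kernel of the action of $\Mod(\Sigma^\circ)$ on $F/\Gamma_{m+1}F$. The \emph{$m$-th Johnson subgroup} $J_m$ is the image of $J_m(\Sigma^\circ)$ in $\Mod(\Sigma)$.
\end{definition}

\noindent The group $J_1$ is the Torelli group and $J_2$ is the Johnson kernel. Each $J_m$ is a torsion-free normal subgroup which contains pseudo-Anosov elements. Our main theorem is the following.

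\begin{theorem}\label{main}
Let $m\geq2$, let $\phi\in J_m$ be non-trivial and let $\varepsilon>0$. For all sufficiently large $r$, a unitary matrix representing $\rho_r(\phi)$ has two eigenvalues $\mu,\mu'$ with
$$0<|\mu-\mu'|\leq r^{-m/2+\varepsilon}.$$
\end{theorem}

For $m=2$ the exponent is optimal, because the eigenvalues of a separating Dehn twist are $2Nr$-th roots of unity.

If $\rho_r(\phi)$ has finite order, then $\mu/\mu'$ is a root of unity whose degree is bounded by a power of $r$. Such a number cannot be too close to $1$, and we obtain our main application.

\begin{corollary}\label{cor1}
Let $m\geq 4(g-1)(N^2-1)+3$ and let $\phi\in J_m$ be non-trivial. Then $\rho_r(\phi)$ has infinite order for all sufficiently large $r$.

In particular, every non-trivial element of $J_{12g-9}$ has infinite order in the $\SU(2)$ representations for all large $r$, and in the $\SO(3)$ representations for all large odd $r$.
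\end{corollary}

We know of no earlier result establishing the conjecture at all large levels on a non-trivial normal subgroup of $\Mod(\Sigma)$, and of none for closed surfaces when $N\geq3$. At prime levels there is a much better bound on the order, and Theorem \ref{main} then answers the question about $J_3$ raised in the introduction of \cite{Det}.

\begin{corollary}\label{cor2}
Let $\phi\in J_3$ be non-trivial. For all sufficiently large primes $r$, the element $\phi$ has infinite order in the $\SU(2)$ and $\SO(3)$ representations.
\end{corollary}

We do not prove the full AMU conjecture. Our results say nothing about a pseudo-Anosov class which has no power in $J_3$.

The strategy is to stay at the unitary root of unity. We introduce an operator $H$, analogous to a harmonic oscillator, whose low-energy vectors are concentrated near the trivial flat connection. On these vectors, pushing a marked point along a loop differs from the identity by $O(r^{-1/2})$. It follows that an element $\phi\in J_m$ moves curve operators by $O(r^{-m/2})$. If its eigenvalues were further apart than in Theorem \ref{main}, it would move them by less than any power of $r$. We show that this would force $\phi$ to preserve the set of meridians of every handlebody, which is impossible.

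Several ingredients have earlier sources. The idea that a deep mapping class is too close to the identity to have finite order is Detcherry's, in a $p$-adic form based on \cite{GM}. Point-pushing operators in TQFT are studied in \cite{KS,MS}. Our ideal $\cI$ is an analytic counterpart of the augmentation ideal of the skein algebra used by Tsuji \cite{Tsu}. The estimates of Subsection \ref{order} follow the pattern of Nelson's commutator theorem \cite{Nel}.

The paper is organized as follows. In Section 2 we define $H$, estimate tangle operators against it, and show that its low-energy vectors detect meridians (Conclusion 1). In Section 3 we estimate the action of the Johnson filtration (Conclusion 2). Theorem \ref{main} is proved in Section 4 by combining the two conclusions, and the corollaries are proved in Section 5. Section 6 gives examples and compares our results with those of \cite{Det}.

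\section{TQFT and localization at the trivial connection}

From now on, operators and vectors are sequences indexed by $r$. The notation $O(\cdot)$ refers to $r\to\infty$, with a constant which may depend on everything except $r$.

\subsection{Review of the TQFT}

We collect the standard facts that we use. We refer to \cite{Tur,BK} for the TQFT, to \cite{Bla} for its skein theory and to \cite{Wen} for unitarity.

Let $q=e^{i\pi/r}$ and $q^{1/N}=e^{i\pi/Nr}$. Let $e_1,\dots,e_N$ be the weights of the defining representation and $\delta$ the half sum of the positive roots. The inner product is normalized so that roots have squared length $2$, which gives $\sum_j\langle x,e_j\rangle^2=|x|^2$. Colors are the dominant weights of level at most $r-N$. The twist of a color $\lambda$ is $\theta_\lambda=q^{\langle\lambda,\lambda+2\delta\rangle}$.

Let $D$ be the closed disc with $\Sigma=\Sigma^\circ\cup D$, and let $p\in\partial D$ be the base point of $F$. A finite set $X\subset D$ of signed framed points, colored by the defining representation, determines a Hilbert space $\mathrm V_r(X)$, with $\mathrm V_r(\emptyset)=\mathrm V_r$. An oriented framed tangle $t\subset\Sigma\times[0,1]$ from $X$ to $X'$ determines an operator $T(t):\mathrm V_r(X)\to \mathrm V_r(X')$. For an oriented simple closed curve $\gamma\subset\Sigma\smallsetminus X$ with the surface framing, we write $T_\gamma$ for the corresponding operator on $\mathrm V_r(X)$.

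\begin{enumerate}
\item[(F1)] $T$ respects composition. Reflecting a tangle and reversing its orientation gives the adjoint operator. Braids are therefore unitary, and cups and caps have norm $\sqrt{[N]}$, where $[N]=\frac{q^N-q^{-N}}{q-q^{-1}}$. Hence $\|T(t)\|=O(1)$. If $U$ represents $\rho_r(\phi)$ and $L$ is a link, then $UT(L)U^{-1}=T(\phi(L))$.

\item[(F2)] If $t_+,t_-,t_0$ are a positive crossing, a negative crossing and their oriented smoothing, then
$$q^{1/N}T(t_+)-q^{-1/N}T(t_-)=(q-q^{-1})T(t_0).$$
A curl acts by $q^{\pm(N-1/N)}$ and a trivial circle by $[N]$.

\item[(F3)] $\mathrm V_r(X)$ splits orthogonally according to the colors of any family of disjoint curves. Where $\gamma$ has color $\lambda$, the operator $T_\gamma$ is the scalar $z_1+\dots+z_N$, with $z_j=\exp(2\pi i\langle\lambda+\delta,e_j\rangle/r)$.

Suppose that $\gamma$ and $\gamma'$ bound an annulus containing exactly one point of $X$. Then the color of $\gamma'$ is $\lambda\pm e_j$ for some $j$. On that summand, pushing the point around the annulus acts by $(\theta_{\lambda\pm e_j}/\theta_\lambda)^{\pm1}$, up to a fixed number of curls.

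\item[(F4)] By the Verlinde formula, $\dim\mathrm V_r=O(r^d)$. In a suitable basis, $\rho_r$ is projectively defined over $\mathbb Q(q^{1/N})$, a field of degree at most $2Nr$.
\end{enumerate}

Write $\Sigma=\partial Y$, where $Y$ is a boundary connected sum of $g$ solid tori with meridians $\alpha_i$ and longitudes $\beta_i$. We place these curves in the interior of $\Sigma^\circ$. More generally, a \emph{meridian} is an essential simple closed curve bounding a disc in $Y$. Let $v\in\mathrm V_r$ be the vector of the empty handlebody, scaled to have norm $1$.

\begin{enumerate}
\item[(F5)] The vector $v$ spans the subspace where all the $\alpha_i$ have color $0$. For a fixed curve $\gamma$, the colors of the $\alpha_i$ occurring in $T_\gamma v$ lie in a finite set independent of $r$. Moreover
\begin{equation}\label{haar}
\lim_{r\to\infty}\langle T_\gamma v,v\rangle=\int_{\mathrm{Hom}(\pi_1Y,\SU(N))}\mathrm{tr}\,h(\gamma)\,dh ,
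\end{equation}
where $dh$ is the Haar probability measure on $\SU(N)^g$.
\end{enumerate}

To see (\ref{haar}), note that $\langle T_\gamma v,v\rangle$ is the normalized invariant of $\gamma$ in the double of $Y$. Only the trivial color passes through each of the $g$ doubled meridian discs. The invariant is therefore computed by inserting there the projector onto invariant vectors. For large $r$ this is the specialization of the projector at generic $q$. As $q\to1$ it tends to averaging over $\SU(N)$, while the braiding tends to the flip.

\begin{enumerate}
\item[(F6)] Coloring the cores of the solid tori gives an isometric embedding $\mathrm V_r(\mathbb T^2)^{\otimes g}\subset \mathrm V_r$. On this subspace $T_{\alpha_i}$, $T_{\beta_i}$ and their adjoints act on the $i$-th factor.

Let $(v_\lambda)$ be the orthonormal basis of $\mathrm V_r(\mathbb T^2)$ given by the colored core, so that $v=v_0^{\otimes g}$. Identify $\sum_\lambda u(\lambda+\delta)v_\lambda$ with the function $u$ on the weight lattice, extended so as to be anti-invariant under the affine Weyl group. Then
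$$(T_\alpha u)(x)=\sum_je^{2\pi i\langle x,e_j\rangle/r}\,u(x),\qquad (T_\beta u)(x)=\sum_ju(x-e_j).$$
\end{enumerate}

\subsection{The order of a tangle operator}\label{order}

Let $\gamma_1,\dots,\gamma_{2g}$ be the curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$. Joining them to $p$ in the standard way gives simple loops $x_1,\dots,x_{2g}$ which generate $F$. On every space $\mathrm V_r(X)$ we define
$$H=1+r\sum_{i=1}^{2g}\bigl(2N-T_{\gamma_i}-T_{\gamma_i}^*\bigr).$$
By (F3), each summand is non-negative. Thus $H\geq1$ and $\|H\|=O(r)$.

\begin{definition}
An operator $B:\mathrm V_r(X)\to\mathrm V_r(X')$ has \emph{order $(a,s)$} if
$$\|H^{j}BH^{-j-a}\|=O(r^{-s})\qquad\text{for every } j\in\mathbb R .$$
\end{definition}

Orders add under composition and are preserved by taking adjoints. Since $1\leq H\leq O(r)$, for $c\geq0$ we have
\begin{equation}\label{trade}
\text{order }(a+c,s+c)\ \Longrightarrow\ \text{order }(a,s)\ \Longrightarrow\ \text{order }(a+c,s).
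\end{equation}
By the three lines theorem, it suffices to check the definition for a set of $j$ which is unbounded above and below.

Let $\cT$ be the set of finite sums $\sum c_iT(t_i)$, where the $t_i$ are fixed tangles and the $c_i$ are bounded sequences of complex numbers. By (F2), changing a crossing or a framing changes $T(t)$ by an element of $r^{-1}\cT$.

For a tangle $t$, choose a tangle $t^0\subset D\times[0,1]$ which connects the same endpoints in the same way and has the same number of closed components. Then $T(t^0)$ is well defined modulo $r^{-1}\cT$. Let $\cI\subset\cT$ be the span, over bounded sequences, of $r^{-1}\cT$ and of all the differences $T(t)-T(t^0)$. Both $\cT$ and $\cI$ are closed under adjoints.

\begin{lemma}\label{comm}
If $B\in\cT$, then $[H,B]\in\cI$.
\end{lemma}

\begin{proof}
It is enough to show that $r[T_\gamma,T(t)]\in\cI$ for a curve $\gamma$ in the interior of $\Sigma^\circ$ and a tangle $t$. One can move $\gamma$ from above $t$ to below $t$ by finitely many crossing changes between $\gamma$ and $t$. For each of them, (F2) gives
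$$r\bigl(T(t_+)-T(t_-)\bigr)\equiv 2\pi i\Bigl(T(t_0)-\tfrac1NT(t_+)\Bigr)\pmod{r^{-1}\cT}.$$
The smoothing $t_0$ merges $\gamma$ into a component of $t$. Hence, modulo $\cI$, we have $T(t_0)\equiv T(t^0)$ and $T(t_+)\equiv N\,T(t^0)$. The right hand side therefore lies in $\cI$.
\end{proof}

\begin{proposition}\label{orders}
Every element of $\cT$ has order $(0,0)$. Every element of $\cI$ has order $(\frac12,\frac12)$.
\end{proposition}

\begin{proof}
For an integer $j\geq0$ we have
\begin{equation}\label{binom}
H^jBH^{-j}=\sum_{k=0}^j\binom jk\ad_H^k(B)\,H^{-k}.
\end{equation}
If $B\in\cT$, each $\ad_H^k(B)$ is in $\cT$ by Lemma \ref{comm}, so (\ref{binom}) is bounded. Applying this to $B^*$ and taking adjoints gives the negative integers $j$. This proves the first statement.

Let $\cI'$ be the set of $B\in\cT$ such that $\|BH^{-1/2}\|=O(r^{-1/2})$. It contains $r^{-1}\cT$. By the first statement it is stable under composition with $\cT$ on either side. We claim that $\cI\subset\cI'$.

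Suppose that $p\in X$, and let $P_i$ be the unitary operator which pushes $p$ along $x_i$. Apply (F3) to an annulus around $x_i$ bounded on one side by $\gamma_i$. Since
$$\theta_{\lambda\pm e_j}/\theta_\lambda=z_j^{\pm1}q^{\langle e_j,e_j\rangle},$$
the operator $P_i$ acts on each summand by $z_j^{\pm1}(1+O(1/r))$ for some $j$, uniformly in $\lambda$. On the same summand, $2N-T_{\gamma_i}-T_{\gamma_i}^*$ acts by $\sum_j|z_j-1|^2$. Hence
$$(P_i-1)^*(P_i-1)\leq2\bigl(2N-T_{\gamma_i}-T_{\gamma_i}^*\bigr)+O(r^{-2})\leq O(1/r)\,H ,$$
and so $P_i^{\pm1}-1\in\cI'$.

The loops $x_i$ generate $\pi_1\Sigma$. So, up to crossing changes and framing, any tangle $t$ is a composition of tangles in $D\times[0,1]$ and of pushes $P_i^{\pm1}$. Deleting the pushes gives $t^0$. Deleting them one at a time shows that $T(t)-T(t^0)\in\cI'$, which proves the claim.

Now let $B\in\cI$. All the operators $\ad_H^k(B)$ are in $\cI\subset\cI'$. Multiplying (\ref{binom}) on the right by $H^{-1/2}$ gives $\|H^jBH^{-j-1/2}\|=O(r^{-1/2})$ for all integers $j\geq0$. Applying this to $B^*$ and taking adjoints gives the same bound with $-j-\frac12$ in place of $j$.
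\end{proof}

\subsection{Localized vectors and meridians}

In the next lemma it is essential that the exponent $C_0$ does not depend on $J$.

\begin{lemma}\label{vector}
Let $C_0=g(N^2-1)/4$. For large $r$ there are vectors $\psi\in\mathrm V_r$ such that $\langle\psi,v\rangle=1$ and $\|H^J\psi\|=O(r^{C_0})$ for every integer $J\geq0$.
\end{lemma}

\begin{proof}
Let $f$ be a smooth compactly supported function on the real weight space which is anti-invariant under the finite Weyl group. We choose it equal, near $0$, to the product of the positive roots. Put
$$\psi_1=\sum_\lambda f\Bigl(\frac{\lambda+\delta}{\sqrt r}\Bigr)v_\lambda\in\mathrm V_r(\mathbb T^2).$$
The support has diameter $O(\sqrt r)$, so for large $r$ it stays far from the affine wall of the alcove.

Use the variable $y=x/\sqrt r$. By (F6), the operators $r(2N-T_\alpha-T_\alpha^*)$ and $r(2N-T_\beta-T_\beta^*)$ replace $f(y)$ respectively by
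$$4r\sum_j\sin^2\Bigl(\frac{\pi\langle y,e_j\rangle}{\sqrt r}\Bigr)f(y)
\qquad\text{and}\qquad
r\sum_j\Bigl(2f(y)-f\bigl(y+\tfrac{e_j}{\sqrt r}\bigr)-f\bigl(y-\tfrac{e_j}{\sqrt r}\bigr)\Bigr).$$
Both operations preserve anti-invariance. By Taylor's formula, they also preserve the class of sequences of smooth functions whose supports and derivatives of each order are bounded independently of $r$.

Consequently, any fixed word in these two operators sends $\psi_1$ to a vector with $O(r^{(N-1)/2})$ non-zero coordinates, each of size $O(1)$. Therefore $\|H^J\psi_1^{\otimes g}\|=O(r^{g(N-1)/4})$. On the other hand,
$$\langle\psi_1,v_0\rangle=f(\delta/\sqrt r)=c\,r^{-N(N-1)/4}$$
for large $r$, with $c\neq0$. We take $\psi=\psi_1^{\otimes g}/\langle\psi_1,v_0\rangle^g$.
\end{proof}

\begin{proposition}\label{detect}
Let $\gamma,\gamma'$ be oriented simple closed curves, and let $B=T_{\gamma'}-T_\gamma$, acting on $\mathrm V_r$. There is a constant $C$ such that, for every integer $J\geq0$,
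$$|\langle Bv,v\rangle|=O(r^{C})\,\|BH^{-J}\|.$$
\end{proposition}

\begin{proof}
By (F5), the colors of the $\alpha_i$ occurring in $B^*v$ lie in a fixed finite set $\Lambda$. The operator $A_i=2N-T_{\alpha_i}-T_{\alpha_i}^*$ acts on the color $\lambda\in\Lambda\cup\{0\}$ by
$$a(\lambda)=4\sum_j\sin^2\Bigl(\frac{\pi\langle\lambda+\delta,e_j\rangle}r\Bigr)=\frac{4\pi^2|\lambda+\delta|^2}{r^2}+O(r^{-4}).$$
We have $|\lambda+\delta|>|\delta|$ for every dominant $\lambda\neq0$. So for large $r$ we can define the self-adjoint operator
$$Q=\prod_{i=1}^g\ \prod_{\lambda\in\Lambda\smallsetminus\{0\}}\frac{A_i-a(\lambda)}{a(0)-a(\lambda)} .$$
By Proposition \ref{orders}, it has order $(0,-C_1)$ with $C_1=2g|\Lambda|$.

On $B^*v$, the operator $Q$ acts as the orthogonal projection onto the subspace where all the $\alpha_i$ have color $0$. By (F5), $QB^*v=\langle B^*v,v\rangle v$. With $\psi$ as in Lemma \ref{vector}, we obtain
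$$\langle Bv,v\rangle=\langle\psi,QB^*v\rangle=\langle BQ\psi,v\rangle .$$
The modulus of the last term is at most $\|BH^{-J}\|\,\|H^JQH^{-J}\|\,\|H^J\psi\|$. We can therefore take $C=C_0+C_1$.
\end{proof}

Suppose that $\gamma$ is a meridian and that $\langle Bv,v\rangle\to0$ along a subsequence. By (\ref{haar}), the average of $\mathrm{tr}\,h(\gamma')$ is $N$. Hence $h(\gamma')=1$ for every homomorphism $h:\pi_1Y\to\SU(N)$. Since $\SU(N)$ contains a free group of rank $g$, the curve $\gamma'$ is null-homotopic in $Y$. Dehn's lemma then gives the following.

\paragraph{Conclusion 1.} Let $\gamma$ be a meridian, $\gamma'$ an essential simple closed curve and $R$ an infinite set of integers. Suppose that for every $M$ there is an integer $J\geq 0$ such that
$$\|(T_{\gamma'}-T_\gamma)H^{-J}\|=O(r^{-M})\qquad\text{for } r\in R .$$
Then $\gamma'$ is a meridian.

\section{Action of the Johnson filtration}

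In this section $m\geq2$ and $\phi\in J_m$. We use the same letter for a lift of $\phi$ to $J_m(\Sigma^\circ)$. We choose a unitary operator $U$ on $\mathrm V_r$ representing $\rho_r(\phi)$, and we set
$$\Ad_U(B)=UBU^{-1},\qquad \cD=\Ad_U-1 .$$

\subsection{Point-pushing operators}

Let $X_0$ consist of $p$, with positive sign, and of a negative point in the interior of $D$. Fix a nowhere vanishing vector field on $\Sigma^\circ$. Pushing $p$ along loops in $\Sigma^\circ$, with the framing given by this vector field, defines a unitary representation $P$ of $F$ on $\mathrm V_r(X_0)$. We extend it linearly to $\mathbb C[F]$.

Let $\iota:\mathrm V_r\to\mathrm V_r(X_0)$ be the operator of a cup in $D\times[0,1]$, and put
$$E(a)=\iota^*P(a)\,\iota\in\mathrm{End}(\mathrm V_r),\qquad a\in\mathbb C[F].$$
Let $I$ be the augmentation ideal of $\mathbb C[F]$.

\begin{lemma}\label{push}
\begin{enumerate}
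\item[(i)] If $a\in I^k$, then $E(a)$ has order $(\frac k2,\frac k2)$.
\item[(ii)] We have $\Ad_U(E(a))=E(\phi(a))$ for all $a\in\mathbb C[F]$.
\item[(iii)] For every oriented simple closed curve $\gamma$ there is $x\in F$ such that $T_\gamma=cE(x)$ and $T_\gamma^*=c'E(x^{-1})$, with scalars $c,c'=1+O(1/r)$.
\item[(iv)] We have $(\phi-1)(I^k)\subset I^{k+m}$ for $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in F$, the operator $P(x)-1$ belongs to $\cI$. The space $I^k$ is spanned by products of $k$ elements of the form $x-1$, and $\iota\in\cT$. So the statement follows from Proposition \ref{orders}.

(ii) For $x\in F$, the operator $E(x)$ is that of a framed knot. The map $\phi$ is the identity on $D$, so it sends this knot to the knot associated with $\phi(x)$, possibly with another framing.

The action of the Torelli group on homotopy classes of vector fields is the Chillingworth homomorphism. This is a contraction of the first Johnson homomorphism \cite{Joh80}, so it vanishes on $J_2(\Sigma^\circ)$. The framings therefore agree, and we apply (F1).

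(iii) Take a simple loop $x$ based at $p$ and isotopic to $\gamma$. The knot defining $E(x)$ is isotopic to $\gamma$ up to a fixed number of curls. The same holds for $x^{-1}$ and the reversed curve.

(iv) For $x\in F$ we have $x^{-1}\phi(x)\in\Gamma_{m+1}F\subset1+I^{m+1}$. Hence $\phi(x-1)-(x-1)\in I^{m+1}$. The general case follows by expanding products.
\end{proof}

\subsection{Finite differences}

\begin{definition}
An operator $B$ on $\mathrm V_r$ is \emph{slow of degree $a$} if $\cD^nB$ has order $(a+\frac{nm}2,\frac{nm}2)$ for every integer $n\geq0$.
\end{definition}

\begin{lemma}\label{slow1}
Each $T_\gamma$ is slow of degree $0$, and $H$ is slow of degree $1$. Moreover, $U$ and $U^{-1}$ have order $(0,0)$.
\end{lemma}

\begin{proof}
The conditions for $n=0$ follow from Proposition \ref{orders} and from the definition of order. Let $n\geq1$, and take $x$, $c$, $c'$ as in Lemma \ref{push}(iii).

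We have $\cD^nT_\gamma=cE\bigl((\phi-1)^n(x-1)\bigr)$. By Lemma \ref{push}, this has order $(\frac{nm+1}2,\frac{nm+1}2)$. By (\ref{trade}), it has order $(\frac{nm}2,\frac{nm}2)$.

For $H$, we write
$$T_\gamma+T_\gamma^*=E(x+x^{-1})+(c-1)E(x)+(c'-1)E(x^{-1}).$$
Since $x+x^{-1}-2\in I^2$, the image of the first term under $\cD^n$ has order $(\frac{nm}2+1,\frac{nm}2+1)$. The images of the other two terms have order $(\frac{nm}2,\frac{nm}2+1)$, because $c-1$ and $c'-1$ are $O(1/r)$. Multiplying by $r$ and summing over the curves $\gamma_i$ shows that $\cD^nH$ has order $(1+\frac{nm}2,\frac{nm}2)$.

In particular $UHU^{-1}=H+\cD H$ has order $(1,0)$, by (\ref{trade}). Thus
$$H^jU^{-1}H^{-j}=U^{-1}(UHU^{-1})^jH^{-j}$$
is bounded for every integer $j\geq0$. The same argument for $\phi^{-1}$ bounds $H^jUH^{-j}$. Taking adjoints gives the negative integers $j$.
\end{proof}

\begin{proposition}\label{slow2}
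If $B$ and $B'$ are slow of degrees $a$ and $a'$, then $BB'$ is slow of degree $a+a'$. The operator $H^{-1}$ is slow of degree $-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{slow1}, the map $\Ad_U$ preserves orders. Iterating the identity $\cD(BB')=\cD(B)\Ad_U(B')+B\,\cD(B')$ gives
$$\cD^n(BB')=\sum_{k=0}^n\binom nk\cD^k(B)\,\Ad_U^k\bigl(\cD^{n-k}B'\bigr),$$
which proves the first statement.

For $n\geq1$, apply this formula to $H^{-1}H=1$ and isolate the term $k=n$. We get
$$\cD^n(H^{-1})=-\sum_{k=0}^{n-1}\binom nk\cD^k(H^{-1})\,\Ad_U^k\bigl(\cD^{n-k}H\bigr)\,\Ad_U^n(H^{-1}).$$
The operator $H^{-1}$ has order $(-1,0)$. By induction on $n$, the three factors in each term have orders
$$\Bigl(-1+\frac{km}2,\frac{km}2\Bigr),\qquad\Bigl(1+\frac{(n-k)m}2,\frac{(n-k)m}2\Bigr),\qquad(-1,0).$$
These add up to $(-1+\frac{nm}2,\frac{nm}2)$.
\end{proof}

Thus $H^{-nm}$ and $T_\gamma H^{-nm}$ are slow of degree $-nm$. An operator of order $(a,s)$ with $a\leq0$ has norm $O(r^{-s})$. We have proved the following.

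\paragraph{Conclusion 2.} Let $B$ be the identity or a curve operator $T_\gamma$. For every $n\geq1$,
$$\bigl\|\cD^n(BH^{-nm})\bigr\|=O(r^{-nm/2}).$$

\section{Proof of Theorem \ref{main}}

We need one fact about handlebodies.

\begin{lemma}\label{normal}
No infinite normal subgroup of $\Mod(\Sigma)$ preserves the set of meridians of $Y$.
\end{lemma}

\begin{proof}
Suppose that $K$ is such a subgroup. Let $Z$ be the closure of the set of meridians in the space $\mathcal{PML}$ of projective measured laminations.

An infinite normal subgroup is irreducible, so it contains a pseudo-Anosov element $f$ \cite{Iva}. Every conjugate of $f$ lies in $K$. Iterating it on a meridian shows that its attracting lamination belongs to $Z$. Since $\Mod(\Sigma)$ acts minimally on $\mathcal{PML}$ \cite{FLP}, these laminations are dense, and so $Z=\mathcal{PML}$. But $Z$ has empty interior by a theorem of Masur \cite{Mas}.
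\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The eigenvalues of $\cD$ are the numbers $\mu/\mu'-1$, where $\mu$ and $\mu'$ are eigenvalues of $U$, and $|\mu/\mu'-1|=|\mu-\mu'|$. Suppose that the theorem fails for $\phi$ and $\varepsilon$. Then there is an infinite set $R$ such that, for $r\in R$, every non-zero eigenvalue of $\cD$ has modulus greater than $r^{-m/2+\varepsilon}$.

The map $\Ad_U$ is unitary for the Hilbert--Schmidt norm $\|\cdot\|_2$, so $\cD$ is normal. Hence, for $r\in R$, for $n\geq1$ and for any operator $S$ on $\mathrm V_r$,
$$\|\cD S\|\leq\|\cD S\|_2\leq r^{(n-1)(m/2-\varepsilon)}\|\cD^nS\|_2\leq r^{(n-1)(m/2-\varepsilon)}\sqrt{\dim\mathrm V_r}\;\|\cD^nS\| .$$
We apply this to $S=BH^{-nm}$, where $B=1$ or $B=T_\gamma$. By Conclusion 2 and (F4),
$$\|\cD(BH^{-nm})\|=O\bigl(r^{d/2-(n-1)\varepsilon}\bigr)\qquad\text{for } r\in R .$$
Since $\Ad_U(T_\gamma)=T_{\phi(\gamma)}$, we have
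$$(T_{\phi(\gamma)}-T_\gamma)H^{-nm}=\cD(T_\gamma H^{-nm})-T_{\phi(\gamma)}\,\cD(H^{-nm}).$$
The left hand side therefore has norm $O(r^{d/2-(n-1)\varepsilon})$ for $r\in R$. As $n$ is arbitrary, Conclusion 1 shows that $\phi$ sends meridians to meridians.

Every conjugate of $\phi$ or of $\phi^{-1}$ lies in $J_m$ and satisfies the same assumption on eigenvalues, with the same set $R$. So the normal closure of $\phi$ preserves the set of meridians. This subgroup is infinite, because $\phi\neq1$ and the Torelli group is torsion-free. This contradicts Lemma \ref{normal}.
\end{proof}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}

We first recall how $\SU(2)$ and $\SO(3)$ are related. For $N=2$, the representation $\rho_r$ is the one denoted by $V_{2r}$ in \cite{BHMV}. Orders do not depend on the choice of primitive root of unity, since these choices are Galois conjugate.

For odd $r$, by \cite[Theorem 1.5]{BHMV}, $\rho_r$ is the tensor product of the $\SO(3)$ representation and of a factor $V_2'$. Separating Dehn twists act trivially on $V_2'$, and they generate $J_2$ \cite{Joh85,Pow}. Hence an element of $J_2$ has the same order in the $\SU(2)$ and $\SO(3)$ representations.

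We also use that a root of unity $\omega\neq1$ of order $\ell$ satisfies
\begin{equation}\label{gap}
|\omega-1|\geq2\sin(\pi/\ell)\geq4/\ell .
\end{equation}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
We apply Theorem \ref{main} with $\varepsilon=\frac14$. Since $m\geq4d+3$, for all large $r$ the map $\Ad_U$ has an eigenvalue $\omega\neq1$ with
$$|\omega-1|\leq r^{-2d-5/4}.$$
By (F4), $\Ad_U$ is given by a matrix of size $O(r^{2d})$ over a field of degree at most $2Nr$. So $\omega$ has degree $O(r^{2d+1})$ over $\mathbb Q$.

Suppose that $\rho_r(\phi)$ has finite order. Then $\omega$ is a root of unity, of order $\ell$ say, and its degree is Euler's function $\varphi(\ell)$. For every $\eta>0$ there is $c_\eta>0$ with $\varphi(\ell)\geq c_\eta\ell^{1-\eta}$. It follows that $\ell=O(r^{2d+9/8})$. For large $r$ this contradicts (\ref{gap}).

For $N=2$ we have $4d+3=12g-9$. The statement for $\SO(3)$ follows from the discussion above.
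\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor2}}]
We use \cite[Theorem 1.5]{Det}: if $\phi\in J_2$ is non-trivial, then for all large primes $r$ its order in the $\SO(3)$ representation is either $r$ or infinite. The same then holds for $\SU(2)$.

If the order is $r$, all the eigenvalues of $\Ad_U$ are $r$-th roots of unity. By (\ref{gap}), distinct eigenvalues of $U$ are then at distance at least $4/r$. But Theorem \ref{main}, with $m=3$ and $\varepsilon=\frac14$, gives two of them at distance at most $r^{-5/4}$ when $r$ is large. So the order is infinite.
\end{proof}

\section{Comparison with the result of \cite{Det}}

\subsection{Review of Detcherry's theorem}

For closed surfaces, \cite[Theorem 1.1]{Det} says that a non-trivial element of $[J_2,J_2]$ has infinite order in the $\SO(3)$ representation for all large primes $r$. The proof uses the lattices of Gilmer and Masbaum \cite{GM} over $\mathbb Z[\zeta_r]$. On these lattices such an element is congruent to the identity modulo $(1-\zeta_r)^2$, and no non-trivial matrix of finite order has this property.

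When $r$ has two distinct prime factors, $1-\zeta_r$ is a unit and the congruence carries no information. Theorem \ref{main} replaces it by an estimate in the complex absolute value, which does not depend on the factorization of $r$.

\subsection{Comparison with Corollaries \ref{cor1} and \ref{cor2}}

Since $[J_2,J_2]\subset J_4\subset J_3$, Corollary \ref{cor2} contains the closed case of Detcherry's theorem. It cannot be extended to all non-trivial elements of $J_2$, as separating twists have finite order. Corollary \ref{cor1} requires a deeper subgroup, but it holds at all large levels and in every rank.

Explicit examples are easy to give. Let $a$ and $b$ be separating curves which fill $\Sigma$, and let $G$ be the group generated by the Dehn twists $t_a$ and $t_b$. The curves meet at least four times. By Thurston's construction \cite{Thu}, $G$ is free, and its non-trivial elements are pseudo-Anosov unless they are conjugate to a power of $t_a$ or $t_b$.

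We have $G\subset J_2$ and $[J_k,J_l]\subset J_{k+l}$, so $\Gamma_{2d+2}G\subset J_{4d+4}$. Every non-trivial element of $\Gamma_{2d+2}G$ is therefore a pseudo-Anosov class of the closed surface $\Sigma$ which satisfies the AMU conjecture for $\SU(N)$. In genus two and for $\SU(2)$, one can take the eightfold commutator
$$[t_a,[t_a,[t_a,[t_a,[t_a,[t_a,[t_a,t_b]]]]]]].$$

The depth in Corollary \ref{cor1} comes only from the bound on the degree of $\omega$. If the order of $\rho_r(\phi)$, whenever finite, were known to be $O(r^{\kappa})$ with $\kappa<3/2$, then Theorem \ref{main} would give the conjecture for $\phi\in J_3$ at all large levels. We do not know such a bound for composite $r$.

\end{document}
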